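\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\newtheorem*{akthm}{The Converse Theorem without Root Numbers for $\mathrm{GL}_2$}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BE}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CT}{\mathcal T}
\newcommand{\CW}{\mathcal W}
\newcommand{\CX}{\mathcal X}
\newcommand{\ff}{\mathfrak f}
\newcommand{\bx}{\mathbf x}
\newcommand{\bT}{\mathbf T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Converse theorems without root numbers]{On the failure of converse theorems without root numbers for $\GL_n$}
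\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the converse problem for $\GL_n$ over a global function field when the root numbers of the twists are not prescribed. Agarwal and Krishnamurthy, extending work of Booker, showed that root numbers are not needed when $n=2$. We prove that the analogue of their theorem is false for every $n\ge7$, over every global function field. More generally, for $n\ge3r+4$ we construct a tempered representation which agrees with no automorphic representation at almost all places, although all its twists by cuspidal representations of rank at most $r$ are entire, satisfy the Riemann hypothesis, and satisfy the expected functional equation up to sign. The sign is $+1$ outside a set of density zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a global function field, with field of constants $\mathbb F_q$ and ring of ad\`eles $\BA$. Let $\Pi=\bigotimes_v\Pi_v$ be an irreducible admissible representation of $\GL_n(\BA)$ whose central character is trivial on $F^\times$ and whose $L$-function converges in a half-plane. The global converse problem is the following.
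\begin{itemize}
\item[(Q)] What must we know about the functions $L(s,\Pi\times\tau)$ to conclude that $\Pi$ is automorphic?
\end{itemize}
Here $\tau$ is a cuspidal automorphic representation of some $\GL_d(\BA)$, and we call $d$ its \emph{rank}. The central hypothesis is a functional equation
\begin{equation}\label{eq:FE}
L(s,\Pi\times\tau)=c_\tau\,\eps(s,\Pi\times\tau)\,L(1-s,\widetilde\Pi\times\widetilde\tau),
\end{equation}
where $\eps(s,\Pi\times\tau)$ is the product of the local factors and $c_\tau$ is a scalar. For $n\ge3$, Cogdell and Piatetski-Shapiro \cite{CPS99} gave this answer.
\begin{itemize}
\item[(A)] It is enough that, for all $\tau$ of rank at most $n-2$, both $L$-functions in \eqref{eq:FE} be entire and bounded in vertical strips, and that \eqref{eq:FE} hold with $c_\tau=1$.
\end{itemize}
We call $\Pi$ \emph{nearly automorphic} if it agrees with an automorphic representation at all but finitely many places. The last section of \cite{CPS99} contains the conjectures that $n-2$ can be replaced by $\lfloor n/2\rfloor$, and that twists by characters already force $\Pi$ to be nearly automorphic.

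The condition $c_\tau=1$ is of a different nature from the others. For an $\ell$-adic sheaf, for example, a functional equation comes from Poincar\'e duality, while the identification of its constant is a separate theorem. Booker \cite{Bo15} raised the problem of clarifying the role of root numbers in converse theorems, and proved in \cite{Bo19} that they are not needed for classical modular forms. This was recently extended to all global fields. To state the function field case, we fix a place $v_\infty$ of $F$.

\begin{defn}
Two id\`ele class characters lie in the same \emph{class} if their quotient is unramified outside $v_\infty$. Two cuspidal representations of rank at least $2$ lie in the same class if they differ by a twist by $|\det|^s$, for some $s\in\BC$.
\end{defn}

\begin{akthm}[{\cite[Theorem~1.1]{AK26}}]
Let $n=2$, let $\Pi$ be generic, and suppose that $\Pi$ and the additive character are unramified at $v_\infty$. Suppose that, for every character $\chi$ which is unramified wherever $\Pi$ is ramified, both $L$-functions in \eqref{eq:FE} are entire of finite order and \eqref{eq:FE} holds with some $c_\chi\in\BC^\times$ depending only on the class of $\chi$. Then $\Pi$ is nearly automorphic.
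\end{akthm}

Agarwal and Krishnamurthy prove this by showing that $c_\chi$ is forced to be constant, and they propose doing the same for $\GL_3$. We show that neither the theorem nor the constancy of $c_\chi$ extends to general $\GL_n$.

\subsection{Twists by characters}

\begin{thm}[see Corollary~\ref{cor:main}]
For every $F$ and every $n\ge7$, the Converse Theorem without Root Numbers is false for $\GL_n$. It remains false if we require that $\Pi$ be tempered, that $c_\chi=\pm1$, and that all the twists satisfy the Riemann hypothesis.
\end{thm}

\subsection{Twists of higher rank}

The same failure persists when we allow twists of rank up to about $n/3$.

\begin{thm}[see Theorem~\ref{thm:main}]
Let $r\ge1$ and $n\ge3r+4$. There is a tempered $\Pi$, which is not nearly automorphic, with the following property. For every unitary cuspidal $\tau$ of rank at most $r$, the function $L(s,\Pi\times\tau)$ is a polynomial in $q^{-s}$, has all its zeros on $\re s=\frac12$, and satisfies \eqref{eq:FE} with a sign $c_\tau$ depending only on the class of $\tau$. The classes with $c_\tau=-1$ have density zero.
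\end{thm}

We do not settle the case of character twists for $3\le n\le6$, so the question for $\GL_3$ is not answered here, and we prove nothing over number fields. We also do not know whether the signs can be removed throughout the range $n\ge3r+4$.

\subsection{The method}

We regard the traces of the Satake parameters as unknowns and the functional equations as a system of equations. (For the heuristic of comparing their numbers, see \cite[\S1]{BLZ26}.) If $L(s,\Pi\times\tau)$ is to have degree $N$ in $q^{-s}$, then for each $m\ge N/2$ we get one equation which is linear in the unknowns at the places of degree $m$. There are fewer than $q^{N/3}$ such twists $\tau$. The Riemann hypothesis for pairs of cuspidal representations shows that their equations are independent once $q^{m/2}$ is well above the number of twists. This covers $m\ge2N/3$.

For smaller $m$ we cannot exclude linear relations among the equations, and we absorb them into the middle coefficients of the $L$-functions. The functional equation confines these coefficients to a real subspace, and the subspaces for $c_\tau=1$ and $c_\tau=-1$ are complementary. We prove that changing a few signs at random makes the system solvable, whatever the relations may be. This step follows the symmetrization and comparison argument used by Talagrand \cite{Ta90} to embed subspaces of $L_1$. A fixed point theorem then solves the equations for all twists at once.

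\section{Cuspidal twists and their $L$-functions}

From now on $r\ge1$ and $n\ge3r+4$. We write $g$ for the genus of $F$, and put
\[
\alpha=\frac1{40n},\qquad \delta=\frac{\alpha}{100},\qquad \theta=1-\frac\alpha2,\qquad u=q^{1/2-s}.
\]
We choose a place $v_0\ne v_\infty$ whose degree is sufficiently large in terms of $F,n,v_\infty$. Implied constants may depend on $F,n,v_\infty$, but never on $v_0$. Let $V_m$ be the set of places $v\ne v_0$ of degree $m$, so that $|V_m|\ll q^m/m$.

For a power series $P$, we write $[u^m]P$ for its $m$th coefficient and $\overline P$ for the series with conjugate coefficients. We use the submultiplicative norm $\|P\|=\sum_m|[u^m]P|$.

Fix an id\`ele $\mathbf a$ of degree $1$. Let $\CT$ be a set of representatives for the cuspidal representations of rank at most $r$ modulo twists by $|\det|^s$, chosen with central character trivial on $\mathbf a$. These central characters have finite order. We write $\ff_\tau$ for the conductor of $\tau$, and $t_\tau\le r$ for the number of $\zeta\in\BC^\times$ with $\tau\otimes\zeta^{\deg\det}\cong\tau$.

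We use the following theorem of L.~Lafforgue.

\begin{thm}[{\cite[Th\'eor\`eme~VI.10]{La02}}]\label{thm:laf}
Let $\tau,\sigma$ be unitary cuspidal representations over $F$, of any ranks. Then every $\tau_v$ is tempered, and all zeros of $L(s,\tau\times\widetilde\sigma)$ lie on $\re s=\frac12$.
\end{thm}

\subsection{The representations $\Pi$}

We begin with a classical observation.

\begin{lem}\label{lem:circle}
Let $P$ be a polynomial of degree less than $N$, with $P(0)=1$ and no zero in $|u|\le1$, and let $|c|=1$. Then $P(u)+cu^N\overline P(1/u)$ has degree $N$ and constant term $1$, and all its zeros lie on $|u|=1$.
\end{lem}

\begin{proof}
The function $u^N\overline P(1/u)/P(u)$ is holomorphic on the closed unit disc, vanishes at $0$, and has modulus $1$ on the boundary. So it has modulus less than $1$ inside, and our polynomial has no zero there. Its zeros are stable under $u\mapsto1/\bar u$.
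\end{proof}

For $|a|\le\frac12$, apply this with $P=1-au+a^2u^2/2$, $N=n$ and $c=(-1)^n$. The result is $\det(1-uA(a))$ for a conjugacy class $A(a)$ in $\mathrm{SU}(n)$. Since $n\ge7$, we have
\[
\tr A(a)=a,\qquad \tr A(a)^2=0.
\]
By Newton's identities, $a\mapsto\tr A(a)^k$ is Lipschitz with constant $e^{O(k)}$.

Given numbers $|a_v|\le\frac12$ for $v\ne v_0$, let $\Pi_v$ be the unramified representation with Satake parameter $A(a_v)$, and let $\Pi_{v_0}$ be the Steinberg representation. Then $\Pi=\bigotimes_v\Pi_v$ is irreducible, admissible, tempered and generic, with trivial central character. For $\tau\in\CT$, the product $L(s,\Pi\times\tau)$ converges when $\re s>1$.

\begin{lem}\label{lem:eps}
For $\tau\in\CT$ we have $\eps(s,\Pi\times\tau)=\eps_\tau u^{N_\tau}$, where $|\eps_\tau|=1$ and neither $\eps_\tau$ nor $N_\tau$ depends on the $a_v$. Moreover $t_\tau$ divides $N_\tau$, the function $L(s,\Pi\times\tau)$ is a power series in $u^{t_\tau}$, and
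\[
N_\tau\ge\max\{n\deg\ff_\tau,\ (n-1)\deg v_0\}-2nr.
\]
\end{lem}

\begin{proof}
For $v\ne v_0$ the local $\eps$-factor is the $n$th power of that of $\tau_v$, because $\det A(a_v)=1$. We have $|\eps_\tau|=1$ by unitarity. The assertions about $t_\tau$ hold because twisting by $\zeta^{\deg\det}$ replaces $u$ by $\zeta u$.

Let $d$ be the rank of $\tau$, and write $f$ for conductor exponents. Then
\[
N_\tau=nd(2g-2)+\sum_vf(\Pi_v\times\tau_v)\deg v.
\]
We compute the term at $v_0$ by the local Langlands correspondence \cite{LRS93}. Let $w$ be the Swan conductor of the parameter of $\tau_{v_0}$. Let $i$ be the dimension of its inertia invariants, and $i'$ the number of Jordan blocks of the monodromy operator on them. Since $d<n$,
\[
f(\tau_{v_0})=w+d-i',\qquad f(\Pi_{v_0}\times\tau_{v_0})=n(w+d)-i.
\]
As $i\le ni'$ and $i\le d$, the latter is at least $nf(\tau_{v_0})$ and at least $n-1$.
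\end{proof}

Thus every $N_\tau$ is as large as we wish, and we use this to absorb constants without further comment. A factor $q^{o(N)}$ is always uniform in everything except $F,n,v_\infty$.

\subsection{Counting twists}

The next bound is a consequence of reduction theory (cf.\ Harder \cite{Ha74}).

\begin{lem}\label{lem:count}
The number of $\tau\in\CT$ with $\deg\ff_\tau\le D$ is $O((D+1)^rq^{(r+1)D})$.
\end{lem}

\begin{proof}
There are $O(q^D)$ possible conductors. Fix one of them, $\ff$, and fix the rank $d$. By \cite{JPSS81}, each $\tau$ of conductor $\ff$ contains a non-zero vector fixed by the mirabolic congruence subgroup $K_1(\ff)$. It is therefore enough to bound the dimension of the space of cusp forms on
\[
\GL_d(F)\backslash\GL_d(\BA)/\mathbf a^{\mathbb Z}K_1(\ff).
\]
This set maps to the set of vector bundles $\CE$ of rank $d$, taken up to twists by powers of a line bundle of degree $1$. The fibres have at most $q^{dD}$ elements.

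Suppose that two consecutive Harder--Narasimhan slopes of $\CE$ differ by more than $2g-2+D$, and let $\CE'$ be the corresponding subbundle. At a point above $\CE$, the constant term along the associated parabolic subgroup is an average over $\operatorname{Ext}^1(\CE/\CE',\CE'(-\ff))$. This group is zero by Serre duality, so cusp forms vanish at that point.

Up to twist, $O((D+1)^{d-1})$ Harder--Narasimhan polygons remain. Each belongs to $O(1)$ bundles. Indeed, the filtration splits at every gap larger than $2g-2$, and up to twist there are finitely many bundles of a given rank with no such gap.
\end{proof}

We have $(r+1)/n\le\frac13-\frac1{3n}$. Lemmas~\ref{lem:eps} and~\ref{lem:count} therefore give, for all $N\ge0$,
\begin{equation}\label{eq:count}
|\{\tau\in\CT:N_\tau\le N\}|\le q^{(1/3-\alpha)N}.
\end{equation}

\begin{defn}
A \emph{layer} is a non-empty set $\Gamma$ consisting of all $\tau\in\CT$ with a given rank, given values $N=N_\tau$ and $t=t_\tau$ and, if the rank is $1$, a given conductor exponent at $v_\infty$. We write $b_\Gamma$ for the largest number of elements of $\Gamma$ in one class. The layer is \emph{thin} if $|\Gamma|\le q^{(1/4-\alpha)N}$, and \emph{thick} otherwise.
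\end{defn}

There are $O(N)$ layers with a given $N$. Whenever a layer is under discussion, $N$ and $t$ denote its invariants.

\begin{lem}\label{lem:thick}
If $\Gamma$ is thick then $|\Gamma|\,b_\Gamma^2\le q^{(1/3-\alpha)N}$.
\end{lem}

\begin{proof}
In rank at least $2$ we have $b_\Gamma=1$, and \eqref{eq:count} applies. In rank $1$, put $D=N/7$, and let $d_\infty$ be the degree of the part of the conductor at $v_\infty$. The conductors have degree at most $D+O(1)$, and there are $O(q^{\deg\ff})$ characters in $\CT$ with conductor dividing $\ff$. Hence
\[
|\Gamma|\ll q^{2D-d_\infty},\qquad b_\Gamma\ll q^{d_\infty}.
\]
If $d_\infty\ge3D/10$ then $|\Gamma|\ll q^{(1/4-1/140)N}$, and $\Gamma$ is thin because $\alpha\le1/280$. Otherwise $|\Gamma|b_\Gamma^2\ll q^{23D/10}=q^{(1/3-1/210)N}$.
\end{proof}

\subsection{Near orthogonality}

Let $\phi_\tau(v,k)$ be the sum of the $k$th powers of the inverse roots of $L(s,\tau_v)^{-1}$, as a polynomial in $q^{-s\deg v}$. By Theorem~\ref{thm:laf}, we have $|\phi_\tau(v,k)|\le r$. Define $e_{\tau,m}\in\BC^{V_m}$ by
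\[
e_{\tau,m}(v)=(m/t_\tau)^{1/2}q^{-m/2}\,\overline{\phi_\tau(v,1)}.
\]
Then $\|e_{\tau,m}\|_2\ll1$, and $e_{\tau,m}=0$ unless $t_\tau\mid m$. Our inner products are linear in the first variable.

\begin{lem}\label{lem:orth}
For $\tau,\sigma\in\CT$ and $t_\tau\mid m$, we have
\[
\langle e_{\tau,m},e_{\sigma,m}\rangle=\mathbf 1_{\tau=\sigma}+O\big((N_\tau+N_\sigma)q^{-m/2}\big).
\]
\end{lem}

\begin{proof}
If $\sigma\ne\tau$, then $L(s,\sigma\times\widetilde\tau)$ is a polynomial in $q^{-s}$. If $\sigma=\tau$, it is a polynomial divided by $(1-q^{-t_\tau s})(1-q^{t_\tau(1-s)})$. By the bound for conductors of pairs \cite{BH97}, the polynomial has degree
\[
O(1+\deg\ff_\tau+\deg\ff_\sigma)=O(N_\tau+N_\sigma).
\]
By Theorem~\ref{thm:laf}, $m$ times the coefficient of $q^{-ms}$ in $\log L(s,\sigma\times\widetilde\tau)$ is therefore
\[
\mathbf 1_{\tau=\sigma}\,t_\tau q^m+O\big((N_\tau+N_\sigma)q^{m/2}\big).
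\]
By the Euler product it is also $m\sum_{v\in V_m}\phi_\sigma(v,1)\overline{\phi_\tau(v,1)}$, up to two errors. Places of degree at most $m/2$ contribute $O(q^{m/2})$. Ramified places of degree $m$, and $v_0$, contribute $O(N_\tau+N_\sigma+m)$.
\end{proof}

\section{The system of equations}

In this section we suppose that a sign $c_\tau=\pm1$ is given for each $\tau\in\CT$. The signs will be chosen in \S\ref{sub:signs}.

\subsection{The unknowns}

For a layer $\Gamma$, put
\[
\begin{cases}
m_\Gamma=\lfloor N/3\rfloor,\quad I_\Gamma=\{m\in t\mathbb Z:N/3<m<2N/3\}&\text{if $\Gamma$ is thick},\\
m_\Gamma=\lceil N/2\rceil-1,\quad I_\Gamma=\emptyset&\text{if $\Gamma$ is thin}.
\end{cases}
\]
Let $J_\Gamma$ be the set of multiples $m>m_\Gamma$ of $t$ which are not in $I_\Gamma$. We call $I_\Gamma$ the \emph{middle range} and $J_\Gamma$ the \emph{upper range}.

Each layer makes its own contribution to the $a_v$, and we require this contribution to have little effect on the other layers. For $m\in I_\Gamma\cup J_\Gamma$, let $\CX_{\Gamma,m}$ be the compact convex set of $x\in\BC^{V_m}$ such that
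\begin{equation}\label{eq:X}
\|x\|_\infty\le q^{-\delta m},\qquad
|\langle x,e_{\sigma,m}\rangle|\le N_\sigma^\theta q^{-\delta m}\quad\text{for all }\sigma\in\CT\setminus\Gamma.
\end{equation}
For other $m$, put $\CX_{\Gamma,m}=\{0\}$. Let $\CX=\prod_{\Gamma,m}\CX_{\Gamma,m}$.

Given $\bx=(x^\Gamma_m)\in\CX$, set
\[
x_m=\sum_\Gamma x_m^\Gamma,\qquad a_v=m^{1/2}x_m(v)\quad(v\in V_m).
\]
Only the $O(m^2)$ layers with $N<3m$ contribute, and there are none unless $m$ is large. Hence
\begin{equation}\label{eq:small}
|a_v|\le\min\{\tfrac12,\ q^{-\delta\deg(v)/2}\},
\end{equation}
and $\bx$ defines a representation $\Pi$. For $\tau\in\Gamma$, write
\[
\log L(s,\Pi\times\tau)=\sum_{m\ge1}h_m(\tau)u^m,\qquad
f_m(\tau)=h_m(\tau)-t^{1/2}\langle x_m^\Gamma,e_{\tau,m}\rangle.
\]
These numbers depend on $\bx$, but not on the signs.

\begin{lem}\label{lem:f}
For all $\bx\in\CX$, $\tau\in\Gamma$ and $m\ge1$, we have $f_m(\tau)\ll N^\theta q^{-3\delta m/4}$. Moreover $h_m(\tau)$ is a function of $x_1,\dots,x_m$, and is Lipschitz for the supremum norm with constant $e^{O(m)}$.
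\end{lem}

\begin{proof}
A place $v\ne v_0$ with $k\deg v=m$ contributes
\[
k^{-1}q^{-m/2}\tr A(a_v)^k\,\phi_\tau(v,k)
\]
to $h_m(\tau)$, which gives the second assertion. The terms with $k=1$ add up to $t^{1/2}\langle x_m,e_{\tau,m}\rangle$, and those with $k=2$ vanish. Those with $k\ge3$, together with the tempered factor at $v_0$, contribute $O(q^{-m/6})$. Now apply \eqref{eq:X} to the $O(m^2)$ layers other than $\Gamma$.
\end{proof}

\subsection{The target polynomials}

For $\bx\in\CX$ and $\tau\in\Gamma$, put
\[
H_\tau=\sum_{m\le m_\Gamma}h_m(\tau)u^m,\qquad E_\tau=\exp H_\tau=E_{\tau,0}+E_{\tau,1},
\]
where $E_{\tau,0}$ consists of the terms of degree at most $m_\Gamma$. These are series in $u^t$. For $m\le m_\Gamma$ we have $h_m(\tau)=f_m(\tau)$, so
\[
\sum_{m\le m_\Gamma}|h_m(\tau)|q^{\delta m/2}\ll N^\theta.
\]
Since $\theta<1$ and $E_{\tau,1}$ has order greater than $N/3$, it follows that
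\begin{equation}\label{eq:E}
\|E_\tau^{\pm1}\|\le e^{\|H_\tau\|}\le q^{o(N)},\qquad \|E_{\tau,1}\|\le q^{-\delta N/6+o(N)}.
\end{equation}

On polynomials of degree at most $N$, define the antilinear involution
\[
P^*(u)=\eps_\tau u^N\overline P(1/u).
\]
Let $\CW_\tau$ be the compact convex set of polynomials $T$ in the span of $\{u^m:m\in I_\Gamma\}$ such that
\[
T=c_\tau T^*,\qquad \|T\|\le q^{-\delta N/10}.
\]
For $T_\tau\in\CW_\tau$, our candidate for $L(s,\Pi\times\tau)$ is
\[
\Lambda_\tau=E_{\tau,0}+T_\tau+c_\tau E_{\tau,0}^*.
\]

\begin{lem}\label{lem:target}
The polynomial $\Lambda_\tau$ lies in $\BC[u^t]$, has degree $N$ and constant term $1$, and satisfies $\Lambda_\tau=c_\tau\Lambda_\tau^*$. All its zeros lie on $|u|=1$. Moreover $L(s,\Pi\times\tau)=\Lambda_\tau(u)$ provided that
\begin{align}
t^{1/2}\langle x^\Gamma_m,e_{\tau,m}\rangle-[u^m]\frac{T_\tau}{E_\tau}
&=-f_m(\tau)-[u^m]\frac{E_{\tau,1}}{E_\tau}&&(m\in I_\Gamma),\label{eq:mid}\\
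t^{1/2}\langle x^\Gamma_m,e_{\tau,m}\rangle
&=-f_m(\tau)+[u^m]\log\Lambda_\tau&&(m\in J_\Gamma).\label{eq:up}
\end{align}
For all $\bx$ and $T_\tau$, the right side of \eqref{eq:mid} has modulus at most $q^{-\delta N/7}$, and that of \eqref{eq:up} has modulus at most $3$.
\end{lem}

\begin{proof}
We have $\Lambda_\tau=P+c_\tau P^*$ with $P=E_{\tau,0}+T_\tau/2$. By \eqref{eq:E}, $|P-E_\tau|<|E_\tau|$ on the closed unit disc. So Lemma~\ref{lem:circle} applies.

Next, write
\[
\log\Lambda_\tau=H_\tau+\log\left(1+\frac{T_\tau-E_{\tau,1}+c_\tau E_{\tau,0}^*}{E_\tau}\right).
\]
The fraction has order greater than $m_\Gamma$, so $[u^m]\log\Lambda_\tau=h_m(\tau)$ for $m\le m_\Gamma$. The same equality holds when $t\nmid m$, as both sides vanish. For $m\in J_\Gamma$ it is \eqref{eq:up}. If $\Gamma$ is thick, then both $E_{\tau,0}^*$ and the square of the fraction have order at least $2N/3$. Hence, for $m\in I_\Gamma$,
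\[
[u^m]\log\Lambda_\tau=[u^m]\frac{T_\tau-E_{\tau,1}}{E_\tau},
\]
and the equality is \eqref{eq:mid}.

The bounds follow from Lemma~\ref{lem:f} and \eqref{eq:E}, together with $|[u^m]\log\Lambda_\tau|\le N/m\le2$ for $m\in J_\Gamma$.
\end{proof}

\section{Solving the equations of one layer}

Throughout this section we fix a layer $\Gamma$. For $t\mid m$, define
\[
U_m:\BC^\Gamma\to\BC^{V_m},\qquad U_m\beta=\sum_{\tau\in\Gamma}\beta_\tau e_{\tau,m}.
\]
Its adjoint is $U_m^\dagger x=(\langle x,e_{\tau,m}\rangle)_{\tau\in\Gamma}$. Put $G_m=U_m^\dagger U_m$. By Lemma~\ref{lem:orth}, the entries of $G_m-1$ are $O(Nq^{-m/2})$.

\subsection{The upper range}

\begin{prop}\label{prop:up}
Let $m\in J_\Gamma$, and let $y\in\BC^\Gamma$ satisfy $\|y\|_\infty\le3$. Then there is $x\in\CX_{\Gamma,m}$ with $U_m^\dagger x=y$.
\end{prop}

\begin{proof}
We have $m\ge N/2$ if $\Gamma$ is thin, and $m\ge2N/3$ if it is thick. In both cases $|\Gamma|\le q^{(1/2-\alpha)m}$. So the absolute row sums of $G_m-1$ are $O(mq^{-\alpha m})$, and hence at most $\frac12$. Put $\beta=G_m^{-1}y$ and $x=U_m\beta$. Then $U_m^\dagger x=y$ and $\|\beta\|_\infty\le6$, so that $\|x\|_\infty\ll m^{1/2}q^{-\alpha m}$.

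For $\sigma\notin\Gamma$ we have two estimates:
\[
\langle x,e_{\sigma,m}\rangle\ll mN_\sigma q^{-\alpha m},\qquad
\langle x,e_{\sigma,m}\rangle\ll\|x\|_2=\langle\beta,y\rangle^{1/2}\ll q^{m/4}.
\]
The first comes from Lemma~\ref{lem:orth}. Their geometric mean with weights $\theta$ and $1-\theta$ is $O(mN_\sigma^\theta q^{-\alpha\theta m+\alpha m/8})$. Thus \eqref{eq:X} holds.
\end{proof}

\subsection{Gaussian estimates}

For the rest of the section $\Gamma$ is thick, and $I=I_\Gamma$. The matrices $G_m$, for $m\in I$, may be singular. We show that their possible relations form a small set, in the sense of Gaussian width.

For $\kappa=(\kappa_{\tau,m})\in\BC^{\Gamma\times I}$, put
\[
\mu(\kappa)=\sum_{m\in I}\ \sup_{x\in\CX_{\Gamma,m}}\re\sum_{\tau\in\Gamma}t^{1/2}\langle x,e_{\tau,m}\rangle\,\overline{\kappa_{\tau,m}},
\]
and let
\[
\CD=\{\kappa:\|\kappa\|_1\le1,\ \mu(\kappa)\le1\}.
\]
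The symbols $\xi_i$ will denote independent standard real Gaussian variables.

\begin{lem}\label{lem:width}
If $w\in\BC^{\Gamma\times I}$ and $\|w\|_\infty\le1$, then
\[
b_\Gamma^{1/2}\ \BE\sup_{\kappa\in\CD}\re\sum_{\tau,m}\xi_\tau w_{\tau,m}\overline{\kappa_{\tau,m}}\ll q^{-10\delta N}.
\]
\end{lem}

\begin{proof}
For $m\in I$, put
\[
S_m=2U_m(1+G_m)^{-1},\qquad R_m=(1-G_m)(1+G_m)^{-1}.
\]
Then $U_m^\dagger S_m+R_m=1$. Since $G_m$ is positive semi-definite, we have $S_m^\dagger S_m=4G_m(1+G_m)^{-2}\le1$, and so
\begin{equation}\label{eq:S}
\|S_m^\dagger z\|_2\le\min\{\|z\|_2,\ 2\|U_m^\dagger z\|_2\}\qquad(z\in\BC^{V_m}).
\end{equation}
Also, each row of $R_m$ is no longer, in $\ell^2$, than the same row of $1-G_m$.

Let $y_m=(\xi_\tau w_{\tau,m})_{\tau\in\Gamma}$. Let $Y$ be the supremum of the moduli of the centred Gaussian variables
\[
(R_my_m)_\tau,\qquad q^{\delta m}(S_my_m)(v),\qquad q^{\delta m}N_\sigma^{-\theta}\langle S_my_m,e_{\sigma,m}\rangle,
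\]
over $m\in I$, $\tau\in\Gamma$, $v\in V_m$ and $\sigma\in\CT\setminus\Gamma$. Then $S_my_m\in Y\CX_{\Gamma,m}$ and $\|R_my_m\|_\infty\le Y$. Writing $y_m=U_m^\dagger S_my_m+R_my_m$, we see that the supremum in the statement is at most $2Y$.

Put $\eta=|\Gamma|q^{-N/3}$. By \eqref{eq:S} and Lemma~\ref{lem:orth}, the three kinds of variable have variances bounded by constant multiples of
\[
N^2\eta,\qquad q^{2\delta N}N\eta,\qquad q^{2\delta N}N_\sigma^{-2\theta}\min\{1,\ N^2N_\sigma^2\eta\}.
\]
Using $\min\{1,X\}\le X^{(1-\alpha)/2}$, we bound the third expression by $q^{2\delta N}N\eta^{(1-\alpha)/2}/N_\sigma$. By Lemma~\ref{lem:thick}, we have $b_\Gamma^2\eta\le q^{-\alpha N}$ and $b_\Gamma\le q^{N/6}$. Therefore
\[
b_\Gamma\eta\le b_\Gamma\eta^{(1-\alpha)/2}=(b_\Gamma^2\eta)^{(1-\alpha)/2}\,b_\Gamma^{\alpha}\le q^{-\alpha N/4}.
\]

Give weight $B=N$ to the variables of the first two kinds, and weight $B=N+N_\sigma$ to those of the third. After multiplication by $b_\Gamma^{1/2}q^{\alpha N/10}$, a variable of weight $B$ has variance at most $1/B$. By \eqref{eq:count}, at most $q^{2B}$ variables have weight $B$. Hence
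\[
\mathbb P\big(b_\Gamma^{1/2}q^{\alpha N/10}Y>z\big)\le\sum_{B\ge1}4q^{2B}e^{-z^2B/4}.
\]
Integrating over large $z$ gives $b_\Gamma^{1/2}\BE Y\ll q^{-\alpha N/10}=q^{-10\delta N}$.
\end{proof}

We also need a standard consequence of symmetrization.

\begin{lem}\label{lem:sym}
Let $g_1,\dots,g_k$ be independent random continuous real functions on $\CD$, each vanishing at $0$ and having finitely many possible outcomes. Suppose that $\BE_\xi\sup_\CD\sum_i\xi_ig_i\le\omega$ for every outcome. Then, for $p\ge1$, with probability at least $1-e^{-p}$ we have
\[
\sup_\CD\Big|\sum_i(g_i-\BE g_i)\Big|\ll p^{1/2}\omega.
\]
\end{lem}

\begin{proof}
Symmetrize, and compare Rademacher with Gaussian averages \cite[Lemmas~6.3 and~4.5]{LT91}. The $L^p$-norm of the left side is then bounded by an absolute constant times that of $Z=\sup_\CD|\sum_i\xi_ig_i|$.

Condition on the $g_i$. The $L^p$-norm of a Gaussian vector in a Banach space is $O(p^{1/2})$ times its $L^1$-norm \cite[Corollary~3.2]{LT91}. Also $\BE_\xi Z\le2\omega$, by symmetry and because $g_i(0)=0$. Markov's inequality completes the proof.
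\end{proof}

\subsection{Random signs and the middle range}\label{sub:signs}

For each class $\CC$ of rank at most $r$, let $N_\CC$ be the least value of $N_\tau$ on $\CC\cap\CT$. Choose independent signs $c_\CC$ with
\[
\mathbb P(c_\CC=-1)=1/N_\CC,
\]
and put $c_\tau=c_\CC$ for $\tau\in\CC$. For $\tau\in\Gamma$, each value of $c_\tau$ has probability at least $1/N$.

\begin{prop}\label{prop:mid}
With probability at least $1-e^{-N}$, the following holds. For every $\bx\in\CX$, with associated series $E_\tau$, and every $y\in\BC^{\Gamma\times I}$ with $\|y\|_\infty\le q^{-\delta N/7}$, there are $z_m\in\CX_{\Gamma,m}$ and $T_\tau\in\CW_\tau$ such that
\begin{equation}\label{eq:lin}
t^{1/2}\langle z_m,e_{\tau,m}\rangle-[u^m]\frac{T_\tau}{E_\tau}=y_{\tau,m}\qquad(\tau\in\Gamma,\ m\in I).
\end{equation}
\end{prop}

\begin{proof}
For a power series $Q$, put
\[
\kappa_\tau(Q)=\sum_{m\in I}\overline{\kappa_{\tau,m}}\,[u^m]Q.
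\]
Let $\mathcal M$ be the set of monomials $u^j$ and $\sqrt{-1}\,u^j$ with $j\in I$, so that $|\mathcal M|\le2N$. Define
\[
\Phi_{\bx}(\kappa)=\sum_{M\in\mathcal M}\sum_{\tau\in\Gamma}|\lambda_{\tau,M}(\kappa)|,\qquad
\lambda_{\tau,M}(\kappa)=\re\kappa_\tau\!\left(\frac{M+c_\tau M^*}{E_\tau}\right).
\]
We will show that, with the stated probability,
\begin{equation}\label{eq:Phi}
\Phi_{\bx}(\kappa)\ge q^{-o(N)}\qquad\text{for all $\bx\in\CX$ and all $\kappa\in\CD$ with $\|\kappa\|_1=1$}.
\end{equation}

\emph{Step 1: the mean.} Fix $\bx$. The two possible values of $\lambda_{\tau,M}(\kappa)$ add up to $2\re\kappa_\tau(M/E_\tau)$. Hence
\[
\BE\Phi_{\bx}(\kappa)\ge\frac2N\sum_{\tau\in\Gamma}\sum_{j\in I}|\kappa_\tau(u^j/E_\tau)|.
\]
For $m\in I$, apply $\kappa_\tau$ to the identity
\[
u^m=\sum_{i\ge0,\ t\mid i}([u^i]E_\tau)\,u^{m+i}/E_\tau.
\]
Only the terms with $m+i\in I$ contribute. Summing over $m$, we get
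\[
\sum_{m\in I}|\kappa_{\tau,m}|\le\|E_\tau\|\sum_{j\in I}|\kappa_\tau(u^j/E_\tau)|.
\]
By \eqref{eq:E}, it follows that $\BE\Phi_{\bx}(\kappa)\ge q^{-o(N)}\|\kappa\|_1$.

\emph{Step 2: concentration.} Fix also $M$. For each class $\CC$ meeting $\Gamma$, let
\[
g_\CC=\sum_{\tau\in\CC\cap\Gamma}|\lambda_{\tau,M}|.
\]
These random functions are independent. For every outcome, the Cauchy--Schwarz inequality gives
\[
\sum_\CC\big(g_\CC(\kappa)-g_\CC(\kappa')\big)^2\le b_\Gamma\sum_{\tau\in\Gamma}\lambda_{\tau,M}(\kappa-\kappa')^2.
\]
By the Sudakov--Fernique inequality \cite[\S3.3]{LT91}, a centred Gaussian process with smaller $L^2$-increments has smaller expected supremum. Therefore
\[
\BE_\xi\sup_\CD\sum_\CC\xi_\CC g_\CC
\le b_\Gamma^{1/2}\,\BE_\xi\sup_\CD\sum_\tau\xi_\tau\lambda_{\tau,M}
\le q^{-10\delta N+o(N)},
\]
where the last step uses Lemma~\ref{lem:width} and \eqref{eq:E}. Apply Lemma~\ref{lem:sym} with $p=q^{3\delta N}$, and sum over $M$. Outside an event of probability at most $2N\exp(-q^{3\delta N})$, we obtain
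\begin{equation}\label{eq:conc}
\sup_\CD|\Phi_{\bx}-\BE\Phi_{\bx}|\le q^{-8\delta N}.
\end{equation}

\emph{Step 3: uniformity in $\bx$.} There are $O(q^{\delta N})$ places of degree at most $\delta N$. So there is a set $\CX_0\subset\CX$, independent of the signs and with at most $\exp(q^{2\delta N})$ elements, with the following property: for each $\bx\in\CX$, some $\bx'\in\CX_0$ satisfies
\[
\|x_m-x'_m\|_\infty\le e^{-N^2}\qquad\text{for all }m\le\delta N.
\]
Use primes for the objects attached to $\bx'$. We apply the Lipschitz bound of Lemma~\ref{lem:f} for $m\le\delta N$, and its first bound for $\delta N<m\le m_\Gamma$. This gives
\[
\|H_\tau-H'_\tau\|\ll e^{O(N)-N^2}+N^\theta q^{-3\delta^2N/4}.
\]
By \eqref{eq:E}, we then have $\|1/E_\tau-1/E'_\tau\|\le q^{-\delta^2N/2}$. Hence $|\Phi_{\bx}-\Phi_{\bx'}|\le4Nq^{-\delta^2N/2}$ on $\CD$.

With probability at least $1-e^{-N}$, the estimate \eqref{eq:conc} holds at every point of $\CX_0$. Together with Step~1, this proves \eqref{eq:Phi}.

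\emph{Step 4: duality.} Assume \eqref{eq:Phi}. As $z_m$ and $T_\tau$ vary, the left side of \eqref{eq:lin} describes a compact convex subset of $\BC^{\Gamma\times I}$. The polynomials
\[
\pm\tfrac12q^{-\delta N/10}(M+c_\tau M^*),\qquad M\in\mathcal M,
\]
lie in $\CW_\tau$. Choosing the best of them for each $\tau$, we see that the support function of this subset at $\kappa$ is at least
\[
\mu(\kappa)+\frac{q^{-\delta N/10}}{4N}\,\Phi_{\bx}(\kappa).
\]
Let $\|\kappa\|_1=1$. Either $\mu(\kappa)>1$, or \eqref{eq:Phi} applies. In both cases the support function is at least $q^{-\delta N/7}\ge\re\langle y,\kappa\rangle$. So no hyperplane separates $y$ from the subset, and $y$ belongs to it.
\end{proof}

\section{Non-automorphic representations}

We order the classes of rank at most $r$ by the least degree of the conductor of a member, breaking ties arbitrarily. Density refers to this ordering.

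\begin{thm}\label{thm:main}
Let $F$ be a global function field, let $v_\infty$ be a place of $F$, let $r\ge1$, and let $n\ge3r+4$. There are an irreducible admissible representation $\Pi$ of $\GL_n(\BA)$, and signs $c_\tau$ depending only on the class of $\tau$, with the following properties.
\begin{enumerate}
\item The central character of $\Pi$ is trivial. Its component at one place $v_0\ne v_\infty$ is Steinberg, and all other components are unramified and tempered.
\item For every unitary cuspidal $\tau$ of rank at most $r$, the functions $L(s,\Pi\times\tau)$ and $L(s,\widetilde\Pi\times\widetilde\tau)$ are polynomials in $q^{-s}$, have all their zeros on $\re s=\frac12$, and satisfy \eqref{eq:FE}.
\item The set of classes with $c_\tau=-1$ is infinite and has density zero.
\item The representation $\Pi$ is not nearly automorphic.
\end{enumerate}
\end{thm}

A polynomial in $q^{-s}$ is entire, of finite order, and bounded in vertical strips. Non-unitary twists are obtained by translating $s$. Taking $r=1$, we therefore obtain the following.

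\begin{cor}\label{cor:main}
For $n\ge7$, there is a representation of $\GL_n(\BA)$ which satisfies all the other hypotheses of the Converse Theorem without Root Numbers, but which is not nearly automorphic and has non-constant multipliers $c_\chi$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
We first choose the signs. There are $O(N)$ layers with a given $N$, and all these $N$ are large. So, with probability at least $\frac12$, the conclusion of Proposition~\ref{prop:mid} holds for every thick layer.

Since $N_\CC\to\infty$, the strong law of large numbers shows that the classes with sign $-1$ almost surely have density zero. For each place $v\ne v_0,v_\infty$ of degree at least $2$, there is a character of conductor $v$. These characters lie in distinct classes, and the sum of $1/N_\CC$ over those classes diverges. By the Borel--Cantelli lemma, both signs almost surely occur infinitely often among them.

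Fix signs with all these properties. This gives (3). It also gives the non-constancy in the corollary, since the characters just used are unramified at $v_0$.

Now let $\mathcal Z=\CX\times\prod_{\tau\in\CT}\CW_\tau$. This is a non-empty compact convex subset of a product of finite-dimensional spaces. For $(\bx,\bT)\in\mathcal Z$, let $\Psi(\bx,\bT)$ be the set of $(\bx',\bT')\in\mathcal Z$ such that, for all layers $\Gamma$ and all $\tau\in\Gamma$,
\begin{align*}
t^{1/2}\langle x'^{\,\Gamma}_m,e_{\tau,m}\rangle-[u^m]\frac{T'_\tau}{E_\tau}
&=-f_m(\tau)-[u^m]\frac{E_{\tau,1}}{E_\tau}&&(m\in I_\Gamma),\\
t^{1/2}\langle x'^{\,\Gamma}_m,e_{\tau,m}\rangle
&=-f_m(\tau)+[u^m]\log\Lambda_\tau&&(m\in J_\Gamma).
\end{align*}
Here $E_\tau$, $E_{\tau,1}$, $f_m(\tau)$ and $\Lambda_\tau$ are computed from $(\bx,\bT)$.

Different layers involve disjoint sets of primed variables. So $\Psi(\bx,\bT)$ is non-empty, by Lemma~\ref{lem:target} and Propositions~\ref{prop:up} and~\ref{prop:mid}. It is convex, since the equations are affine in $(\bx',\bT')$. Each equation is continuous and involves finitely many coordinates, so $\Psi$ has closed graph.

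By the Kakutani--Fan--Glicksberg theorem \cite{Gl52}, a correspondence with closed graph and non-empty convex values, from a non-empty compact convex subset of a locally convex Hausdorff space to itself, has a fixed point. Choose $(\bx,\bT)\in\Psi(\bx,\bT)$, and let $\Pi$ be the representation defined by $\bx$. It satisfies (1).

Equations \eqref{eq:mid} and \eqref{eq:up} now hold, so $L(s,\Pi\times\tau)=\Lambda_\tau(u)$ for all $\tau\in\CT$. As $\Pi$ and $\tau$ are unitary, $L(s,\widetilde\Pi\times\widetilde\tau)=\overline{\Lambda_\tau}(u)$. The identity $\Lambda_\tau=c_\tau\Lambda_\tau^*$ is therefore \eqref{eq:FE}, and Lemma~\ref{lem:target} locates the zeros. Every unitary cuspidal representation of rank at most $r$ is a twist of an element of $\CT$ by a unitary power of $|\det|$. This proves (2).

Finally, suppose that $\Pi$ is nearly automorphic. By \cite[Proposition~2]{Lan79}, every automorphic representation is a constituent of a representation induced from cuspidal ones. So there are unitary cuspidal $\sigma_1,\dots,\sigma_k$ and real numbers $s_i$ such that, outside a finite set of places $S\ni v_0$, the Satake parameter of $\Pi_v$ is the direct sum of those of the $\sigma_{i,v}\otimes|\det|^{s_i}$. By Theorem~\ref{thm:laf} and the temperedness of $\Pi$, all the $s_i$ are zero. Hence
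\[
L^S(s,\Pi\times\widetilde\sigma_1)=\prod_{i=1}^kL^S(s,\sigma_i\times\widetilde\sigma_1).
\]
The first factor on the right has a pole at $s=1$, and no factor vanishes there, by Theorem~\ref{thm:laf}. On the other hand, \eqref{eq:small} and temperedness show that the Euler product on the left converges absolutely for $\re s>1-\delta/2$. This contradiction proves (4).
\end{proof}

\end{document}
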